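\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}{Assumptions}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bc}{\mathbf c}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{First-passage percolation on random planar maps with large faces under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-passage percolation on critical bipartite Boltzmann planar maps whose face degrees are in the domain of attraction of a stable law of index $\alpha\in(1,2)$. We show that the passage time between any two vertices equals a constant times their graph distance, up to an error that is negligible compared with the diameter. This holds if and only if the edge weights satisfy a tail condition, which reads $\P(w>t)=o(t^{-2\alpha})$ when the degrees have a pure power tail. The constant is positive as soon as the atom of the weights at zero is small. It follows that the weighted maps converge to the stable carpet or gasket of Curien, Miermont and Riera. The proof relies on a critical branching random walk with infinite variance, and uses the large faces to transplant shortcuts from one part of the map to another.
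\end{abstract}

\tableofcontents

\section{Introduction}

\emph{First-passage percolation} describes the spread of a fluid through a graph. Every edge receives an independent non-negative weight, and the passage time between two vertices is the smallest total weight of a path joining them. On $\mathbb Z^2$, passage times are asymptotically given by a norm, which need not be a multiple of the graph distance. On a large random planar map one expects that the weights only multiply distances by a constant. This is a strong form of universality: the scaling limit should not depend on how lengths are measured at the microscopic level.

The geometry of a critical Boltzmann map is governed by the tail of its face degrees. When their variance is finite the map is called \emph{generic}, and it converges to the Brownian sphere \cite{LG13,Mie13,Mar18}. When they are attracted to a stable law of index $\alpha\in(1,2)$, the map has \emph{large faces}, which remain visible in the limit. Such maps arise as gaskets of $O(n)$ loop models \cite{LGM11,BBG12} and as critical percolation clusters \cite{CR20}. They were shown to be tight in \cite{LGM11,Mar18}, and their convergence was proved in \cite{CMR25}. The limit is the \emph{stable carpet} if $\alpha\geq 3/2$ and the \emph{stable gasket} if $\alpha<3/2$.

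The proportionality of passage times and graph distances was first established by Curien and Le Gall \cite{CLG19}, for triangulations. It was extended to quadrangulations and uniform planar maps by Leh\'ericy \cite{Leh22}, and to simple triangulations by Stufler \cite{Stu22}. Results of this kind are also the main step in the convergence of Eulerian triangulations \cite{Car21} and of cubic planar graphs \cite{AFL23}. All these models converge to the Brownian sphere. The proofs go back to Krikun's skeleton decomposition \cite{Kri05}, which provides a stationary half-plane model where the subadditive ergodic theorem applies.

For maps with large faces, first-passage percolation has been studied on the \emph{dual} map \cite{BC17,Kam24}. There the large faces act as shortcuts, and distances live on another scale. To our knowledge, nothing was known about the proportionality for weights on the map itself. The skeleton decomposition is not available, and every level of the distance function is crossed by faces of all sizes.

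Our starting point is the description of Boltzmann maps by critical branching random walks. Extending a theorem of Lalley and Shao \cite{LS15}, Leh\'ericy \cite{Leh25} found the tail of the maximum displacement of such walks under minimal assumptions in the finite variance case. He deduced that the distance between the root and the marked vertex of a generic map exceeds $r$ with probability $\sim 2r^{-2}$, and proposed this as a tool for the fine geometry of Boltzmann maps. We prove that this probability is still of order $r^{-2}$ for maps with large faces, and we build on this estimate.

This article proves the proportionality for all $\alpha\in(1,2)$, under a necessary and sufficient condition on the tail of the weights (Theorem \ref{th:main} and Proposition \ref{prop:necessary}). The weights need not be bounded from above or away from zero. The weighted maps then converge to the stable carpet or gasket (Corollary \ref{cor:limit}).

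We use no stationary model. We cut the map open along a geodesic, and define $\bc$ as the best rate at which the cut map can be crossed with non-vanishing probability. The upper bound comes from showing that such fast crossings occur, at some scale, next to almost every point of the geodesic. For the lower bound we suppose that the uncut map contains a faster path. We cut the boundaries of the surrounding faces into fragments and plant them in new large faces, close to the root of a cut map. This contradicts the definition of $\bc$.

Several ideas are borrowed. Measuring the distance to a level, splitting it into thin layers and concluding by re-rooting all come from \cite{CLG19}. The covering argument is that of Katznelson and Weiss \cite{KW82} and Steele \cite{Ste89}. The principle that a shortcut of positive probability must recur along a geodesic is central in the work of Gwynne and Miller \cite{GM21}.

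Section \ref{sec:results} states the results and describes the branching random walk. Section \ref{sec:tail} proves the tail estimate. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds for maps of random size, and Section \ref{sec:size} transfers them to a fixed size. Two technical lemmas are proved in the Appendix.

\section{Main results}\label{sec:results}

\subsection{Preliminaries}

\paragraph{Boltzmann maps.}
All maps are planar, bipartite and rooted at an oriented edge. Given non-negative numbers $\bq=(q_k)_{k\geq1}$, the Boltzmann weight of a map is the product of $q_{\deg(f)/2}$ over its faces $f$. Let
\[ f_\bq(x)=1+\sum_{k\geq1}\binom{2k-1}{k}q_kx^k . \]
The sequence $\bq$ is \emph{critical} if there is $Z>0$ with $f_\bq(Z)=Z$ and $f_\bq'(Z)=1$. In this case
\[ \mu(0)=\frac1Z,\qquad \mu(k)=\binom{2k-1}{k}q_kZ^{k-1}\quad(k\geq1) \]
is a probability distribution with mean $1$. Let $M_n$ be a map with $n$ vertices, chosen with probability proportional to its Boltzmann weight. We set
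\[ v(r)=\frac1{\mu([r^2,\infty))},\qquad r_n=\inf\{r\in\mathbb N: v(r)\geq n\}. \]
One should think of $v(r)$ as the volume of a map of diameter $r$. If $\mu([k,\infty))\sim Ak^{-\alpha}$, then $r_n\sim(An)^{1/(2\alpha)}$.

\paragraph{First-passage percolation.}
Given the map, its edges receive independent \emph{weights} distributed as a random variable $w\in[0,\infty)$. We write $d$ for the graph distance, and $D(x,y)$ for the minimal weight of a path from $x$ to $y$.

\paragraph{Constants.}
The letters $c,C$ denote positive constants that may change from line to line. They may depend on the parameters already fixed, but never on the scales $r,\ell,s,j,n$. We write $a\asymp b$ if $cb\leq a\leq Cb$.

\subsection{Statement of the theorems}

\begin{assumptions}\label{assum}
\begin{enumerate}
\item The sequence $\bq$ is critical, and the integers $k-1$ with $q_k>0$ have greatest common divisor $1$.
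\item The function $k\mapsto\mu([k,\infty))$ is regularly varying with index $-\alpha$, where $\alpha\in(1,2)$.
\item $\P(w>t)=o(1/v(t))$ as $t\to\infty$.
\end{enumerate}
\end{assumptions}

The arithmetic condition ensures that $M_n$ is defined for all large $n$. Since $v$ is regularly varying with index $2\alpha>2$, point 3 implies $\E[w^2]<\infty$.

\begin{theorem}\label{th:main}
Under Assumptions \ref{assum}, there exists $\bc\in[0,\infty)$, depending only on $\bq$ and on the law of $w$, such that
\[ \frac1{r_n}\max_{x,y\in V(M_n)}\big|D(x,y)-\bc\,d(x,y)\big|\xrightarrow[n\to\infty]{}0\qquad\text{in probability.} \]
If $\P(w=0)<1/(4Z)$, then $\bc>0$.
\end{theorem}

Suppose that $\mu([k,\infty))\sim Ak^{-\alpha}$, and let $m_n$ be the uniform probability measure on $V(M_n)$. The main theorem of \cite{CMR25} states that $(V(M_n),n^{-1/(2\alpha)}d,m_n)$ converges in distribution for the Gromov--Hausdorff--Prokhorov topology. The limit $(\mathcal S_\alpha,\Delta,m)$ is the stable carpet or gasket, with its distance multiplied by a constant. Theorem \ref{th:main} immediately gives the following.

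\begin{corollary}\label{cor:limit}
Under Assumptions \ref{assum}, if $\mu([k,\infty))\sim Ak^{-\alpha}$ and $\P(w=0)<1/(4Z)$, then $\bc>0$ and, jointly with the convergence above,
\[ \big(V(M_n),n^{-1/(2\alpha)}D,m_n\big)\xrightarrow[n\to\infty]{(d)}(\mathcal S_\alpha,\bc\,\Delta,m). \]
\end{corollary}

Here vertices at $D$-distance zero are identified. We deduce Theorem \ref{th:main} from a statement about maps of random size. Consider the maps with a marked vertex $x_*$ whose root edge points towards $x_*$. Their total Boltzmann weight is $Z$, including a trivial map of weight $1$. Let $M$ be one of them, chosen with probability proportional to its Boltzmann weight. Let $o$ be the origin of its root edge and $H=d(o,x_*)$. Let $T^M_r$ be the passage time from $o$ to the set $\{x:d(x,x_*)\leq H-r\}$, with $T^M_r=\infty$ if $H<r$.

\begin{theorem}\label{th:free}
Under Assumptions \ref{assum}, we have $\P(H\geq r)\asymp r^{-2}$. Conditionally on $H\geq r$, the ratio $T^M_r/r$ converges to $\bc$ in probability as $r\to\infty$.
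\end{theorem}

\subsection{On the minimality of our hypotheses}

The condition on the tail of $w$ cannot be weakened.

\begin{proposition}\label{prop:necessary}
If points 1 and 2 of Assumptions \ref{assum} hold and point 3 fails, then the convergence in Theorem \ref{th:main} fails for every finite $\bc$.
\end{proposition}

The criterion for $\bc>0$ covers all weights without an atom at zero, such as exponential weights. We do not claim that the threshold $1/(4Z)$ is sharp, and we do not compute $\bc$. The hypothesis $\alpha<2$ is used in an essential way, through Lemma \ref{lem:short} and Proposition \ref{prop:plant}, so the generic case is not covered here.

\subsection{Connection with branching random walks}\label{sec:brw}

\paragraph{Words.}
A \emph{word} is a finite sequence of letters $+$ and $-$. Given an initial \emph{depth}, we read it as a lattice path. Its \emph{points} are the integer times, and each point has a depth. The \emph{position} of a letter is the smaller depth of its two endpoints.

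\paragraph{The branching random walk.}
Start with a single letter $+$, going from depth $0$ to depth $1$. Each letter $+$ is called a \emph{particle}, and independently picks an integer $k$ with law $\mu$. If $k=0$ it is a \emph{leaf}. Otherwise it is replaced by a uniformly chosen word with $k$ letters $+$ and $k-1$ letters $-$. We call this \emph{its word}, and the $k$ new particles are its children.

This produces a finite tree $\bt$, with $|\bt|$ particles and $\Lambda$ leaves, which we list in depth-first order. The positions $X_u$ of the particles form a critical branching random walk. The final word is the \emph{contour} $\omega$, and its maximal depth $H=1+\max_uX_u$ is the \emph{height} of $\bt$. A particle $u$ has been replaced by a subword of $\omega$, from a point $u^-$ of depth $X_u$ to a point $u^+$ of depth $X_u+1$. The height of the subtree of $u$ is measured from $X_u$. Every particle other than the root carries an independent weight distributed as $w$.

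\paragraph{The slice and the map.}
Two points of $\omega$ are \emph{equivalent} if they have the same depth $y$ and $\omega$ has depth at most $y$ between them. The \emph{slice} $S$ is the graph whose vertices are the equivalence classes, with one edge from $u^-$ to $u^+$ for every particle $u$ other than the root. We write $o$ for the class of the first point.

Now append a letter $-$ to $\omega$ and read it cyclically. Two points of depth $y$ are equivalent if one of the two arcs between them has depth at most $y$. With these larger classes and the same edges, we obtain a graph $M$. The points of depth $H$ form one of its vertices, $x_*$. Every other vertex of $M$ is the starting point of exactly one leaf.

Let $T^S_r$ and $T^M_r$ be the minimal weights of a path from $o$ to a vertex of depth $r$, in $S$ and in $M$ respectively. Then $T^M_r\leq T^S_r$.

\paragraph{Geodesics.}
For a point $p$ of depth $y$, the leaves by which $\omega$ first reaches the depths $y+1,y+2,\dots$ after $p$ form a path $\gamma_p$ in $S$. We write $\gamma$ for the path issued from the first point, and $g_j$ for its vertex of depth $j$. We will often use the following \emph{merging property}. Let $p$ be before $p'$, and suppose that $\omega$ has depth at most $y$ between them and reaches $y+1$ after $p'$. Then $\gamma_p$ and $\gamma_{p'}$ have the same vertex of depth $y+1$.

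\paragraph{Known results.} We use three facts about maps.

\smallskip
\noindent\textbf{(K1)} The graph $M$ is a bipartite planar map with $\Lambda+1$ vertices and one face of degree $2k$ for each particle with $k\geq1$ children. Root it at the first edge of $\gamma$. Then $(M,x_*)$ is the random map of Theorem \ref{th:free}, and the depth of a vertex $x$ is $H-d(x,x_*)$. The one-particle tree corresponds to the trivial map. This is the slice decomposition \cite{BG12}, which is the dual form of the bijection of \cite{Sch97,BDG03}.

Let $\P_n=\P(\,\cdot\,|\,\Lambda=n-1)$. Under $\P_n$, the map $M$ is distributed as $M_n$ up to the orientation of the root. Its law is unchanged if we resample the root edge and $x_*$ uniformly.

\smallskip
\noindent\textbf{(K2)} The maps with a marked vertex and a root face of degree $2m$ have total Boltzmann weight $\binom{2m}{m}Z^m$, if the root face receives no weight \cite{BG12,Cur23}.

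\smallskip
\noindent\textbf{(K3)} The spaces $(V(M_n),d/r_n,m_n)$ are tight for the Gromov--Hausdorff--Prokhorov topology. Every subsequential limit is almost surely not a single point, and its measure has full support \cite[Theorem 1 and its proof]{Mar18}. Hence for every $\eps>0$ there is $\theta>0$ such that, for large $n$, with $\P_n$-probability at least $1-\eps$,
\begin{equation}\label{eq:tight}
\theta r_n\leq\operatorname{diam}(M)\leq r_n/\theta\quad\text{and every ball of radius $\eps r_n$ has at least $\theta n$ vertices.}
\end{equation}

\smallskip
Standard estimates on $\Lambda$ and $|\bt|$ are gathered in Lemma \ref{lem:sizes}. Assumptions \ref{assum} are in force from now on.

\section{Proof of the tail estimate}\label{sec:tail}

We write $\varphi(r)=\P(H>r)$. We stop the branching random walk at a level $s$, and show that it crosses this level mostly through large faces. This yields the order of $\varphi$, and it is also the basis of Section \ref{sec:lower}.

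\subsection{The Markov property at a level}

Fix $s\geq1$ and run the substitution, but never replace a particle of position at least $s$. The resulting word is the \emph{front}. The particles that we meet are \emph{revealed} if their position is less than $s$. The others form the \emph{line} $L_s$, of cardinality $N_s$.

An \emph{excursion} is a subword of the front that starts and ends at depth $s$ and is strictly deeper in between. Its \emph{size} is its number of letters $+$, which is half its length. The line consists of the letters $+$ of the excursions. A subword of the front is \emph{decorated} when each of its letters $+$ is replaced by the contour of its subtree, and all its particles carry their weights. Outside the decorated excursions, $\omega$ has depth at most $s$. In particular $\{N_s\geq1\}=\{H>s\}$.

The word of a revealed particle starts and ends at depth at most $s$, so every excursion lies within one such word. Let $\GG_s$ be the $\sigma$-field generated by the revealed particles, their weights and their words, where only the place and the size of each excursion are recorded.

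\begin{lemma}\label{lem:markov}
\begin{enumerate}
\item Given $\GG_s$, the excursions are independent, and each is uniform among the excursions of its size. Given $\GG_s$ and the excursions, the subtrees of the particles of $L_s$ are independent copies of $\bt$, and the remaining weights are independent copies of $w$.
\item The variables $T^S_s$ and $T^M_s$ are $\GG_s$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
A given word with $k$ letters $+$ has probability $q_kZ^{k-1}$. Replacing an excursion by another one of the same size changes neither this probability nor the revealed particles. Together with the branching property, this gives the first point.

Call a point \emph{exposed} if it is not interior to a decorated excursion. Excursions start and end at depth $s$. So a vertex of depth less than $s$ that contains an exposed point contains only exposed points, and these classes are determined by $\GG_s$. The edges at such a vertex are revealed particles, whose endpoints are exposed. A path from $o$, stopped when it first reaches depth $s$, therefore uses only such vertices and edges before its last vertex.
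\end{proof}

Let $B$ be the Markov chain with steps $\pm1$, with $B_0=0$ and $B_1=1$, that goes up from $h\geq1$ with probability $(h+1)/(2h)$. The process $B_t^2-3t$ is a supermartingale, and the diffusive rescaling of $B$ converges to a three-dimensional Bessel process.

\begin{lemma}\label{lem:bessel}
Given $\GG_s$, the concatenation of the excursions, shifted to start from $0$, can be coupled to stay below $B$. The same holds for a single excursion and for its time reversal.
\end{lemma}

\begin{proof}
Suppose that the current excursion is at relative depth $h\geq1$ with $t\geq2$ letters left. By the ballot theorem, the next letter is $+$ with probability $\frac{(h+1)(t-h)}{2h(t-1)}\leq\frac{h+1}{2h}$. The two processes have the same parity, so the usual monotone coupling applies.
\end{proof}

Consider the first $m$ letters of any of the words in Lemma \ref{lem:bessel}, and let $y\geq1$. Optional stopping gives
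\begin{equation}\label{eq:bare}
\P(\text{these letters reach depth }s+y\mid\GG_s)\leq 3m/y^2 ,
\end{equation}
and a union bound over their subtrees gives
\begin{equation}\label{eq:decorated}
\P(\text{once decorated, they exceed depth }s+2y\mid\GG_s)\leq m\big(3/y^2+\varphi(y)\big).
\end{equation}

\subsection{Small excursions}

Let $N_s^\eps$ be the number of particles of $L_s$ that lie in excursions of size at most $\eps s^2$.

\begin{lemma}\label{lem:short}
We have $\E[N_s]=1$ and $\lim_{\eps\to0}\limsup_{s\to\infty}\E[N_s^\eps]=0$.
\end{lemma}

\begin{proof}
Let $U$ be the random walk started at $0$ such that $\P(U_1=x)$ is the expected number of children of the root at position $x$. Reversing a word sends a letter $+$ of position $x$ to one of position $-x$, so $U$ is symmetric. Thus $\tau_s=\inf\{i:U_i\geq s\}$ is finite, and the many-to-one formula gives
\[ \E\Big[\sum_{u\in L_s}F(X_u)\Big]=\E[F(U_{\tau_s})] . \]
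In particular $\E[N_s]=1$.

The step $U_1$ is the position $\xi_k$ of a uniform letter $+$ in a uniform word with $k$ letters $+$, where $k$ has law $k\mu(k)$. The tail of this law is regularly varying with index $1-\alpha$. The variables $\xi_k/\sqrt k$ have uniformly Gaussian tails, and they converge in law to a multiple of a Brownian bridge at a uniform time. By dominated convergence, $\P(|U_1|>t)$ is regularly varying with index $-(2\alpha-2)$. So $U$ is attracted to a symmetric stable process of index $2\alpha-2\in(0,2)$. Such a process crosses a given level by a jump, hence
\[ \lim_{\eta\to0}\limsup_{s\to\infty}\P(U_{\tau_s}\leq s+\eta s)=0 . \]
A particle counted by $N_s^\eps$ either has position at most $s+\eta s$, or lies in an excursion of size at most $\eps s^2$ that reaches depth $s+\eta s$. By \eqref{eq:bare},
\[ \E[N_s^\eps]\leq\P(U_{\tau_s}\leq s+\eta s)+\frac{6\eps}{\eta^2}\,\E[N_s] . \]
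Let $s\to\infty$, then $\eps\to0$, then $\eta\to0$.
\end{proof}

\subsection{The tail of the maximum displacement}

\begin{proposition}\label{prop:tail}
We have $\varphi(r)\asymp r^{-2}$ for $r\geq1$.
\end{proposition}

\begin{proof}
Take $s=2y$ with $y$ an integer. If $N_s\leq\eps s^2$, then all excursions have size at most $\eps s^2$. By Markov's inequality and \eqref{eq:decorated},
\[ \varphi(4y)\leq\frac1{4\eps y^2}+2\,\E[N_s^\eps]\Big(\frac3{y^2}+\varphi(y)\Big). \]
By Lemma \ref{lem:short} we can fix $\eps$ so that $\E[N_s^\eps]\leq1/64$ for large $s$. Then $(4y)^2\varphi(4y)\leq C+\frac12y^2\varphi(y)$ for large $y$. The upper bound follows by iteration and monotonicity.

By \eqref{eq:tight} and the uniformity of $x_*$, there is $\theta>0$ with $\P_n(H>\theta r_n)\geq\theta$ for large $n$. The lower bound follows by summing over $n-1\in[v(Kr),2v(Kr)]$ for a large fixed $K$, using Lemma \ref{lem:sizes}.
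\end{proof}

Combining Proposition \ref{prop:tail}, Lemma \ref{lem:short} and \eqref{eq:decorated}, we get for every $\eta>0$
\begin{equation}\label{eq:shortshallow}
\lim_{\eps\to0}\limsup_{s\to\infty}\ s^2\,\P\big(\text{some decorated excursion of size}\leq\eps s^2\text{ reaches depth }s+\eta s\big)=0 .
\end{equation}

\section{Upper bound on the passage time}\label{sec:upper}

\subsection{The constant}

Let $C_0=\E[w]+1$. Let $\mathcal P$ be the family of paths made of the single edges, the segments of the paths $\gamma_p$, and one geodesic of $M$ for each pair of vertices, chosen without looking at the weights. The weights are \emph{$(r,\delta)$-regular} if every path of $\mathcal P$ with $m$ edges has weight at most $C_0m+\delta r$.

\begin{lemma}\label{lem:regular}
Fix $\delta>0$. Under $\P$, the weights fail to be $(r,\delta)$-regular with probability $o(r^{-2})$. Under $\P_n$, they are $(r_n,\delta)$-regular with probability tending to $1$.
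\end{lemma}

The proof is in the Appendix. We define
\begin{equation}\label{eq:defc}
\bc=\inf\Big\{a\geq0:\ \limsup_{r\to\infty}r^2\,\P(T^S_r\leq ar)>0\Big\}.
\end{equation}
Following $\gamma$ and using Proposition \ref{prop:tail} and Lemma \ref{lem:regular}, we see that $\bc\leq C_0$. The goal of this section is the following.

\begin{proposition}\label{prop:upper}
For every $a>\bc$, we have $\P(H\geq r,\ T^S_r>ar)=o(r^{-2})$.
\end{proposition}

Fix $a>\bc$ and $\delta\in(0,1/10)$. A weighted tree is \emph{$r$-good} if $T^S_r\leq ar$, if $H\leq(1+\delta)r$, and if its weights are $(r,\delta)$-regular.

\begin{lemma}\label{lem:good}
There are $p>0$ and an infinite set $\mathcal R$ of integers such that $\P(\bt\text{ is $r$-good})\geq pr^{-2}$ for all $r\in\mathcal R$.
\end{lemma}

\begin{proof}
By \eqref{eq:defc} and $\E[N_r]=1$, there is $K$ such that the event $\{T^S_r\leq ar,\ N_r\leq Kr^2\}$ has probability at least $cr^{-2}$ for infinitely many $r$. This event belongs to $\GG_r$ by Lemma \ref{lem:markov}.

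Condition on $\GG_r$. By Lemma \ref{lem:bessel}, all excursions stay at depth at most $r+\delta r/2$ with probability at least $\P(\max_{t\leq2Kr^2}B_t\leq\delta r/2)\geq c$. Independently, all subtrees of the line have height at most $\delta r/2$ with probability at least $(1-\varphi(\delta r/2))^{Kr^2}\geq c$. We conclude with Lemma \ref{lem:regular}.
\end{proof}

\subsection{Shortcuts along the geodesic}

Given $L$, a level $j$ is \emph{covered} if for some $1\leq m\leq L$ there is a path in $S$ from $g_j$ to $g_{j+m}$ of weight at most $(a+8C_0\delta)m$.

\begin{lemma}\label{lem:covered}
For every $\theta\in(0,1)$ there is $L$ such that, for all $j\geq1$,
\[ \P(H>j+L,\ j\text{ is not covered})\leq\theta\,\varphi(j). \]
\end{lemma}

\begin{proof}
We condition on $\GG_j$ and assume that $N_j\geq1$. Let $\bt_1,\bt_2,\dots$ be the weighted subtrees of the particles of $L_j$, in order, extended to an infinite i.i.d.\ sequence. This sequence is independent of the front. We use scales $R_1<\dots<R_K$ in $\mathcal R$, to be chosen, and we set
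\[ \rho_0=0,\qquad\rho_k=\lfloor\sqrt\theta\,\delta R_k/7\rfloor,\qquad L=3R_K . \]
We require that $R_1$ is large and that $\rho_{k-1}\leq\rho_k/2$.

\emph{Finding a good subtree.} Let $F_k$ be the event that the first $\min(N_j,\rho_k^2)$ particles of $L_j$ have positions at most $j+\delta R_k$. They are among the first $2\rho_k^2$ letters of the excursions, so $F_k$ fails with probability at most $\theta/8$ by \eqref{eq:bare}. With probability at least $1-\theta/4$, at least half of the events $F_k$ hold.

Let $E_k$ be the event that exactly one of the trees $\bt_i$ with $\rho_{k-1}^2<i\leq\rho_k^2$ has height greater than $\rho_k$, and that this tree is $R_k$-good. The events $E_k$ are independent, and independent of the front. By Lemma \ref{lem:good} and Proposition \ref{prop:tail},
\[ \P(E_k)\geq(\rho_k^2-\rho_{k-1}^2)\,pR_k^{-2}\,(1-\varphi(\rho_k))^{\rho_k^2}\geq p', \]
where $p'>0$ does not depend on $K$ or on the scales. Fix $K$ such that $(1-p')^{K/2}\leq\theta/4$. With probability at least $1-\theta/2$, some $F_k\cap E_k$ holds.

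\emph{Discarding two more events.} First, some $\bt_i$ with $i\leq\rho_{k-1}^2$ has height greater than $\rho_k$ with probability at most $C\rho_{k-1}^2/\rho_k^2$.

Second, let $y_k=j+\lfloor\delta R_k\rfloor+\rho_k$, and let $u_k$ be the first particle of $L_j$ whose subtree has height greater than $\rho_k$. As far as they exist, consider three segments:
\begin{itemize}
\item the part of $\gamma$ between the depths $j$ and $y_k+1$;
\item the part of $\gamma_{u_k^-}$ up to depth $y_k+1$;
\item the part of $\gamma_{u_k^+}$ between the depths $X_{u_k}+R_k$ and $X_{u_k}+(1+\delta)R_k$.
\end{itemize}
They are determined by the unweighted tree, use no revealed particle, and have at most $2\delta R_k$ edges each. By Chebyshev's inequality, one of them has weight greater than $2C_0\delta R_k$ with probability at most $C/R_k$.

We choose the scales so large and so sparse that all these probabilities, for $k\leq K$, sum to at most $\theta/2$.

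\emph{Building the path.} Suppose that $H>j+L$, that $F_k\cap E_k$ holds, and that none of the discarded events occurs. Let $i$ be the index of the good tree given by $E_k$. If $i>N_j$, then $H\leq y_k$, which is excluded. So $\bt_i$ is the subtree of $u=u_k$. Moreover $j\leq X_u\leq j+\delta R_k$, and $\omega$ has depth at most $y_k$ before $u^-$. Let $y_*$ be the maximal depth in the subtree of $u$. Then $m=y_*-j$ lies between $R_k$ and $(1+2\delta)R_k$.

Start from $g_j$ and follow $\gamma$ to depth $y_k+1$, where it has merged with $\gamma_{u^-}$. Go back along $\gamma_{u^-}$ to $u^-$. Follow a path of weight at most $aR_k$, in the slice of $\bt_i$, to a point $z$ of depth $X_u+R_k$. Finally follow $\gamma_z$ to depth $y_*$.

The contour first reaches $y_*$ in the subtree of $u$. It first reaches $y_*+1$ after $u^+$, and it does so because $H>j+L$. All points of depth $y_*$ between these two times are equivalent. Hence our path ends at $g_{j+m}$.

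The part of $\gamma_z$ in the subtree of $u$ has weight at most $(C_0+1)\delta R_k$, since $\bt_i$ is good. The rest of $\gamma_z$ lies in the third segment above. The total weight is at most $aR_k+(7C_0+1)\delta R_k\leq(a+8C_0\delta)m$, so $j$ is covered.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Fix $\theta$, and let $L$ be given by Lemma \ref{lem:covered}. On $\{H\geq r\}$ we travel from $o$ to $g_r$ as follows. We follow $\gamma$ up to level $\lceil\delta r\rceil$. From a level $j<r-L$, we take the path in the definition above if $j$ is covered, and otherwise the edge of $\gamma$ from $g_j$ to $g_{j+1}$, whose weight we call $w_j$. Once we are at a level at least $r-L$, we finish along $\gamma$. If the weights are $(r,\delta)$-regular and $r$ is large, this gives
\[ T^S_r\leq(a+12C_0\delta)r+\Sigma,\qquad\Sigma=\sum_{j\geq\delta r}w_j\mathbf 1_{\{H>j+L,\ j\text{ is not covered}\}} . \]
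By the Cauchy--Schwarz inequality, the $j$-th term has expectation at most $(\theta\,\E[w^2])^{1/2}\varphi(j)$. Hence $\P(\Sigma>\delta r)\leq C\sqrt\theta\,\delta^{-2}r^{-2}$, with $C$ independent of $\theta$. Since $\theta$ is arbitrary,
\[ \P\big(H\geq r,\ T^S_r>(a+13C_0\delta)r\big)=o(r^{-2}). \]
As $a>\bc$ and $\delta$ are arbitrary, the proposition follows. \qed

\section{Lower bound on the passage time}\label{sec:lower}

By definition of $\bc$, the slice has no fast crossing. A path in $M$ can however cross $\gamma$ any number of times, and wind around $x_*$. We show that this does not help.

\begin{proposition}\label{prop:lower}
For every $a<\bc$, we have $\P(T^M_r\leq ar)=o(r^{-2})$.
\end{proposition}

Since $T^M_r\leq T^S_r$, Propositions \ref{prop:tail}, \ref{prop:upper} and \ref{prop:lower} prove Theorem \ref{th:free}.

We may assume that $\bc>0$. Throughout the section we fix $\eps\in(0,\bc)$ and set $\delta=\eps/(8C_0+2)$. For a large integer $\ell$, we write $\rho=\lfloor\delta\ell\rfloor$, so that $\rho<\ell$.

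\subsection{Fragments and shortcuts}

A \emph{fragment} is a word $z$ together with an initial depth. We write $|z|$ for its length. Fix $m\geq2$ and $K>1$. A sequence $\bz=(z_1,\dots,z_m)$ of fragments is \emph{admissible} if
\begin{itemize}
\item $|z_i|\leq K\ell^2$ for all $i$;
\item the initial depth of $z_1$ and the final depth of $z_m$ lie in $(\ell,K\ell]$;
\item all other initial and final depths lie in $[0,\rho/2]$.
\end{itemize}
Decorate $\bz$ by giving each letter $+$ an independent weight and an independent weighted copy of $\bt$. This turns the fragments into words $\omega_1,\dots,\omega_m$.

We define a weighted graph $\Gamma$ whose edges are all these particles. A point of $\omega_i$ and a later point of $\omega_{i'}$ are identified if the following three conditions hold: they have the same depth $y$; all points of the words $\omega_i,\dots,\omega_{i'}$ between them have depth at most $y$; and either $i=i'$ or $y>\rho$.

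A point $p$ of $\omega_i$ is a \emph{gate} if its depth $y$ is at most $\rho$, and $\omega_i$ has depth at most $y$ between $p$ and one of its two ends. A gate has non-negative depth. A \emph{shortcut} is a path in $\Gamma$ from a gate to a vertex of depth $\ell$, of weight at most $(\bc-\eps)\ell$. Let $\sigma(\bz)$ be the probability that a shortcut exists, and let
\[ \nu(\bz)=\prod_{i=1}^m\ell^{-3}\,2^{-|z_i|},\qquad\Theta_{m,K}(\ell)=\sum_{\bz\text{ admissible}}\nu(\bz)\,\sigma(\bz). \]

\subsection{Planting a shortcut in a slice}

\begin{proposition}\label{prop:plant}
For fixed $m$ and $K$, we have $\Theta_{m,K}(\ell)\to0$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
We take a small tree and graft on it $m$ large faces, each containing one fragment.

\emph{The small tree.} Let $\rho'=\lfloor\rho/(4m)\rfloor$. For $\theta>0$, let $\mathcal T$ be the set of trees that have at least $v(\theta\ell)$ leaves, whose contour stays in $[-\rho',\rho']$, and in which every particle has fewer than $\ell^2$ children. We claim that $\P(\mathcal T)\geq c\ell^{-2}$ if $\theta$ is small enough.

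By Lemma \ref{lem:sizes}, the event $\{v(\theta\ell)\leq\Lambda\leq2v(\theta\ell)\}$ has probability at least $c_1(\theta\ell)^{-2}$, with $c_1$ independent of $\theta$. Given this event, $\operatorname{diam}(M)\leq\rho'$ with probability at least $1/2$ for small $\theta$, by \eqref{eq:tight}. This confines the contour. Next, explore the tree in depth-first order until it ends or $\lfloor2v(\theta\ell)\rfloor$ leaves have been found. By Wald's identity and Lemma \ref{lem:sizes}, we meet a particle with at least $\ell^2$ children with probability at most
\[ \frac{Z\,\E[\Lambda\wedge2v(\theta\ell)]}{v(\ell)}\leq\frac{C_1}{(\theta\ell)^2}\,\frac{v(\theta\ell)}{v(\ell)}, \]
with $C_1$ independent of $\theta$. Since $v(\theta\ell)/v(\ell)\to\theta^{2\alpha}$, the claim follows. We fix such a $\theta$.

\emph{Plantings.} A \emph{planting} in $\bt$ consists of particles $u_1,\dots,u_m$ and of a decomposition of the word of each $u_i$ into a prefix, a fragment $z_i$ and a suffix, such that:
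\begin{enumerate}
\item Removing the strict descendants of the $u_i$ gives a tree of $\mathcal T$, in which $u_1,\dots,u_m$ are distinct leaves listed in order.
\item The sequence $\bz$, with the depths that it has in $\bt$, is admissible. With its decoration in $\bt$, it has a shortcut.
\item Each prefix has length $\ell^2$ or $\ell^2+1$, and each suffix has length in $[\ell^2,2\ell^2]$.
\item If $z_i$ goes from depth $b$ to depth $b'$, then its prefix stays at depth at most $\max(b,\rho/2)+\rho/4$, and its suffix at depth at most $\max(b',\rho/2)+\rho/4$.
\item The subtrees of the letters $+$ of the prefixes and suffixes have height at most $\rho/4$.
\end{enumerate}
Let $Q$ be the number of plantings. The $u_i$ are exactly the particles with at least $\ell^2$ children that have no ancestor with this property. Hence
\begin{equation}\label{eq:mult}
Q\leq(2\ell^2+2)^m .
\end{equation}

\emph{A planting makes the slice fast.} Suppose that $Q\geq1$. By conditions 1, 4 and 5, the contour has depth at most $\rho$ between $\omega_i$ and $\omega_{i+1}$. So all identifications of $\Gamma$ hold in $S$, and the shortcut gives a path in $S$ from a gate $p$ to depth $\ell$. We now join $o$ to $p$. All the geodesics used below reach the required depths, because $\omega_m$ ends deeper than $\ell$.

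The contour stays in $[-\rho',\rho']$ from its first point to $u_1^-$, and from $u_i^+$ to $u_{i+1}^-$. By the merging property, each of these pairs of points is joined by two geodesic segments that meet at depth $\rho'+1$. The edge $u_i$ joins $u_i^-$ to $u_i^+$. Every $u_i^\pm$ is thus reached from $o$ with at most $m(4\rho'+3)$ edges.

Let $\omega_i$ be the word that contains $p$. If $p$ is a gate with respect to the initial point of $\omega_i$, then $i\geq2$ and the contour has depth at most $\rho$ from $u_i^-$ to $p$. Otherwise $i\leq m-1$ and it has depth at most $\rho$ from $p$ to $u_i^+$. In both cases, $p$ is joined to $u_i^-$ or $u_i^+$ by two geodesic segments that meet at depth $\rho+1$.

For large $\ell$ we have joined $o$ to $p$ by at most $3m+2$ paths of $\mathcal P$, with at most $4\rho$ edges in total. If the weights are $(\ell,\delta/(3m+2))$-regular, these paths weigh at most $(4C_0+1)\delta\ell=\eps\ell/2$. Then $T^S_\ell\leq(\bc-\eps/2)\ell$. By \eqref{eq:defc} and Lemma \ref{lem:regular},
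\begin{equation}\label{eq:rare}
\P(Q\geq1)=o(\ell^{-2}).
\end{equation}

\emph{Counting plantings.} Fix a position $x\in[-\rho',\rho']$ for $u_i$, and a fragment $z_i$ of an admissible sequence. The endpoints of the prefix and of the suffix are at distance between $\rho/4$ and $C\ell$ from the barriers of condition 4. Consider a length $h$ allowed by condition 3 and of the right parity. By the reflection principle and the local central limit theorem, there are at least $c2^h/\ell$ valid prefixes of length $h$, and similarly for suffixes.

A given word with $k$ letters $+$ has probability $\mu(k)/\binom{2k-1}k\geq c\,\mu(k)\sqrt k\,2^{-(2k-1)}$. As the length of the suffix varies, $k$ runs over an interval of length about $\ell^2/2$ contained in $[\ell^2,(K+2)\ell^2]$. By regular variation, this interval has $\mu$-mass at least $c/v(\ell)$. Condition 5 holds for $u_i$ with probability at least $(1-\varphi(\rho/4))^{4\ell^2}\geq c$. Summing over the prefixes and suffixes of $z_i$, we get a total probability of at least
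\[ c\cdot\frac{\ell}{v(\ell)}\cdot\frac1{\ell^2}\cdot2^{-|z_i|}=\frac{c\,2^{-|z_i|}}{\ell\,v(\ell)} . \]
The decoration of $\bz$ is independent of the rest. A tree of $\mathcal T$ offers at least $c\,v(\ell)^m$ choices of $u_1,\dots,u_m$. Therefore
\[ \E[Q]\geq c\,\P(\mathcal T)\,v(\ell)^m\sum_{\bz\text{ admissible}}\sigma(\bz)\prod_{i=1}^m\frac{2^{-|z_i|}}{\ell\,v(\ell)}\geq c\,\ell^{2m-2}\,\Theta_{m,K}(\ell). \]
By \eqref{eq:mult} and \eqref{eq:rare} we have $\E[Q]=o(\ell^{2m-2})$, which proves the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

\paragraph{Reduction to one layer.}
Choose $\eps<\min(\bc,1/3)$ so small that $a<(1-\eps)(1-3\eps)(\bc-\eps)$. For $\beta\in(0,\eps/2)$, let $\ell=\lfloor\beta r\rfloor$. Consider the levels $s$ that are multiples of $\ell$ and satisfy $\eps r\leq s\leq(1-\eps)r-\ell$. There are at least $(1-3\eps)r/\ell$ of them. Let
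\[ A_s=\{H\geq r,\ T^M_{s+\ell}-T^M_s\leq(\bc-\eps)\ell\}. \]
These increments are non-negative and their sum is at most $T^M_r$. So if $T^M_r\leq ar$, then $A_s$ holds for a proportion at least $\eps$ of the levels. Hence
\[ \P(T^M_r\leq ar)\leq\eps^{-1}\max_s\P(A_s). \]
Fix $\theta>0$. We call an event \emph{negligible} if its probability is at most $C\theta r^{-2}$ for large $r$, uniformly in $s$, where $C$ depends only on $\bq$ and $\eps$. It suffices to find $\beta$ for which $A_s$ is negligible.

\paragraph{The shape of the front.}
We now measure depths from $s$. On $\{H\geq r\}$, the following properties hold outside a negligible event. The constants are chosen in the order in which they appear. Recall that $\P(N_s\geq1)\leq Cr^{-2}$.
\begin{enumerate}
\item $N_s\leq r^2/\theta$. This follows from $\E[N_s]=1$.
\item The first excursion of maximal size, $e_0$, has size $n_0\geq\eps_1r^2$. Indeed some decorated excursion reaches depth $\eps r$, so we can choose $\eps_1$ by \eqref{eq:shortshallow}.
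\item The excursion $e_0$ has depth in $(\ell,K\ell]$ at all times in $[n_0-\ell^2,n_0+\ell^2]$. Indeed, given $\GG_s$ it is a uniform excursion, whose rescaling converges to a Brownian excursion. We choose $\beta$ small and then $K$ large. We also take $K\geq3/(\theta\beta^2)$.
\item All decorated excursions of size less than $\eps_2\ell^2$ stay at depth at most $\rho$. We choose $\eps_2<\eps_1$ by \eqref{eq:shortshallow}. The other excursions are called \emph{long}, and by property 1 their number is bounded.
\item With $g=\lfloor\eps_3\ell^2\rfloor$, the first $2g$ letters and the last $2g$ letters of every long excursion stay at depth at most $\rho/2$ once decorated. We choose $\eps_3<\min(1,\eps_2/4)$ by \eqref{eq:decorated}.
\end{enumerate}

\paragraph{Cutting out the fragments.}
List the long excursions in cyclic order as $e_0,e_1,\dots,e_{m-2}$, with sizes $n_0,\dots,n_{m-2}$. Here $2\leq m\leq m_0$ for a constant $m_0$. Let $J',J_0,\dots,J_{m-2}$ be independent and uniform on $\{g,\dots,2g\}$. Writing $e[t,t']$ for the part of $e$ between the times $t$ and $t'$, set
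\[ z_1=e_0[n_0+g,\,2n_0-J'],\qquad z_{i+1}=e_i[J_i,\,2n_i-g]\quad(1\leq i\leq m-2),\qquad z_m=e_0[J_0,\,n_0-g]. \]
Under properties 1 to 5, the sequence $\bz$ is admissible.

We claim that, given $\GG_s$ and on the $\GG_s$-measurable event of properties 1 and 2, each value of $\bz$ has probability at most $C\nu(\bz)$. A simple random walk started at $0$ stays positive and ends at a given point at time $t$ with probability at most $C/t$, by the ballot theorem. It makes an excursion of size $n$ with probability at least $cn^{-3/2}$. The length of $z_{i+1}$ determines $J_i$. So a given value of $z_{i+1}$ has probability at most
\[ \frac1g\cdot\frac Cg\cdot2^{-|z_{i+1}|}\cdot\frac Cg\cdot Cn_i^{3/2}\leq C\ell^{-3}\,2^{-|z_{i+1}|}. \]
For the pair $(z_1,z_m)$ there is one more factor $1/g$, and a factor $C/\sqrt g$ for the $2g$ middle letters of $e_0$. This gives $C\ell^{-6}2^{-|z_1|-|z_m|}$, and the claim follows by independence.

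By Lemma \ref{lem:markov}, the decoration of $\bz$ in $\bt$ is an independent one. Hence the probability that properties 1 to 5 hold and that $\bz$ has a shortcut is at most
\[ C\,\P(N_s\geq1)\sum_{m=2}^{m_0}\Theta_{m,K}(\ell), \]
which is $o(r^{-2})$ by Proposition \ref{prop:plant}. It remains to show that $A_s$ and properties 1 to 5 together imply that $\bz$ has a shortcut.

\paragraph{Finding the shortcut.}
The cyclic contour consists of the decorated fragments $\omega_1,\dots,\omega_m$ and of $m$ gaps between them. The gap from $\omega_m$ to $\omega_1$ is the decorated middle part of $e_0$. We call it the \emph{deep gap}; both of its ends are deeper than $\ell$. By properties 4 and 5, the other gaps have depth at most $\rho$. One of them contains the first point of $\omega$.

Let $\pi$ be a path of minimal weight in $M$ from $o$ to depth $\ell$, stopped at its first vertex of depth $\ell$. An arc of depth at most $\ell$ contains neither end of the deep gap. So a vertex of depth at most $\ell$ that has a point in the deep gap has all its points in the interior of this gap. The edges at such a vertex are particles whose two endpoints lie in the deep gap. Therefore $\pi$ never visits such a vertex.

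Call a vertex of $\pi$ \emph{inner} if it contains a point of some $\omega_i$ that is not a gate. We claim that an inner vertex consists of interior points of the fragments, all identified in $\Gamma$. Let $y\leq\ell$ be its depth. If $y>\rho$, none of its points lies in a gap, and the arcs between its points avoid the deep gap. So they are identified in $\Gamma$. If $y\leq\rho$, then $\omega_i$ is deeper than $y$ on both sides of the given point. So the whole class lies in the interior of $\omega_i$, and the claim holds again. It follows that every edge at an inner vertex is an edge of $\Gamma$.

The vertex $o$ is not inner. The last vertex of $\pi$ is inner, because its depth $\ell$ exceeds $\rho$. Let $x$ be the last vertex of $\pi$ that is not inner. The next edge of $\pi$ is an edge of $\Gamma$, and its endpoint in $x$ is a point of some $\omega_i$. This point is a gate, since $x$ is not inner. So the part of $\pi$ after $x$ is a path in $\Gamma$ from a gate to depth $\ell$.

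A gate has non-negative depth, so the part of $\pi$ before $x$ has weight at least $T^M_s$. The part after $x$ thus has weight at most $T^M_{s+\ell}-T^M_s\leq(\bc-\eps)\ell$, and it is a shortcut. This proves Proposition \ref{prop:lower}. \qed

\section{Conditioning on the number of vertices}\label{sec:size}

In this section $r=r_n$.

\subsection{The distance to the marked vertex}

\begin{lemma}\label{lem:twopoint}
Under $\P_n$, we have $r^{-1}(D(o,x_*)-\bc H)\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $\eps>0$. For large $n$, with $\P_n$-probability at least $1-2\eps$, the event \eqref{eq:tight} holds and the weights are $(r,\eps)$-regular. We work on this event. If $H\leq3\eps r$, then $|D(o,x_*)-\bc H|\leq4C_0\eps r$.

Otherwise, there is a positive multiple $s\leq r/\theta$ of $\lceil\eps r\rceil$ with $\eps r\leq H-s\leq3\eps r$. A vertex of depth $s$ is at distance $H-s$ from $x_*$, so
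\[ T^M_s\leq D(o,x_*)\leq T^M_s+4C_0\eps r . \]
At least $\theta n$ vertices have depth at least $s$, and each of them except $x_*$ is the starting point of a leaf. Thus the event $I_s$ that the subtrees of $L_s$ contain at least $\theta n-1$ leaves occurs.

The number of possible values of $s$ is bounded. So it suffices to show that $\P_n(I_s\cap W_s)\to0$ for each of them, where
\[ W_s=\{H\geq s,\ |T^M_s-\bc s|>\eps r\}. \]
The event $W_s$ belongs to $\GG_s$ by Lemma \ref{lem:markov}, and $\P(W_s)=o(r^{-2})$ by Theorem \ref{th:free}. Given $\GG_s$, the condition $\Lambda=n-1$ prescribes the total number of leaves of $N_s$ independent trees. By Lemma \ref{lem:sizes},
\[ \P_n(I_s\cap W_s)\leq\frac{\P(W_s)}{\P(\Lambda=n-1)}\cdot\frac C{\theta n-1}\leq Cr^2\,\P(W_s)\longrightarrow0 .\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\paragraph{Uniformity.}
Fix $\eps>0$. Let $\mathcal E$ be the event that \eqref{eq:tight} holds, that $M$ has at most $2Zn$ edges, and that $D\leq C_0d+\eps r$ for all pairs of vertices. It depends only on the unrooted weighted map. By Lemmas \ref{lem:regular} and \ref{lem:sizes}, $\P_n(\mathcal E)\geq1-2\eps$ for large $n$.

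Let $\Phi=D-\bc d$. On $\mathcal E$, moving both arguments by at most $\eps r+1$ changes $\Phi$ by at most $7C_0\eps r$ for large $n$. Suppose that $\mathcal E$ holds and that $|\Phi(x,y)|>8C_0\eps r$ for some $x,y$. Resample the root edge and $x_*$ uniformly. With probability at least $\theta^2/(4Z)$, the root edge meets the ball of radius $\eps r$ around $x$, and $x_*$ lies in the ball of radius $\eps r$ around $y$. In this case $|\Phi(o,x_*)|>\eps r$. Hence
\[ \P_n\big(\mathcal E,\ \max|\Phi|>8C_0\eps r\big)\leq\frac{4Z}{\theta^2}\,\P_n\big(|\Phi(o,x_*)|>\eps r\big), \]
which tends to $0$ by Lemma \ref{lem:twopoint}. This proves the convergence.

\paragraph{Positivity.}
We use the path-counting argument of Kesten \cite{Kes86}, and we count self-avoiding paths by cutting them open as in \cite{CC19}. Cutting $M$ along a self-avoiding path of $m$ edges that begins with the root edge gives a map with a marked vertex and a root face of degree $2m$. This operation is injective. By (K2), the expected number of such paths under $\P$, with either orientation of the root edge, is at most $(4Z)^m$.

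If $\P(w=0)<1/(4Z)$, we can choose $\lambda,\kappa>0$ such that $\zeta=4Ze^{\lambda\kappa}\E[e^{-\lambda w}]<1$. The probability that one of these paths has weight at most $\kappa m$ is then at most $\zeta^m$. Conditioning on $\Lambda=n-1$ costs a factor polynomial in $n$, and so does a union bound over the at most $2Zn$ choices of the first edge.

Thus, with $\P_n$-probability tending to $1$, every self-avoiding path with $m\geq(\log n)^2$ edges has weight at least $\kappa m$. So $D\geq\kappa d$ whenever $d\geq(\log n)^2$. By \eqref{eq:tight} and the convergence just proved, $\bc\geq\kappa$. \qed

\subsection{Proof of Proposition \ref{prop:necessary}}

Suppose that the word of a particle begins with $-+$ and that its first child is a leaf. Then the point between these two letters is a vertex of degree $1$. In the depth-first exploration, each pair of successive steps produces this pattern with a fixed positive probability. So there are at least $cn$ such vertices among the first $n-1$ steps, except with exponentially small probability. Since $\P(\Lambda=n-1)$ decays polynomially, $M_n$ has at least $cn$ vertices of degree $1$ with probability tending to $1$.

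If point 3 of Assumptions \ref{assum} fails, then $n\,\P(w>r_n/2)$ is bounded away from $0$ along a subsequence. Along it, with probability bounded away from $0$, the edge at one of these vertices has weight greater than $r_n/2$. Its endpoints satisfy $d=1$ and $D>r_n/2$. \qed

\section{Appendix}

\subsection{The size of the tree}

\begin{lemma}\label{lem:sizes}
\begin{enumerate}
\item For large $n$ we have $\P(\Lambda=n-1)\asymp1/(nr_n^2)$. Consequently, for large $r$,
\[ \P\big(v(r)\leq\Lambda\leq2v(r)\big)\asymp r^{-2},\qquad\E[\Lambda\wedge2v(r)]\leq Cv(r)/r^2 . \]
\item For all $N,m\geq1$, the probability that $N$ independent copies of $\bt$ have exactly $m$ leaves in total is at most $C/m$.
\item We have $\P(|\bt|>m)\leq C/r_m^2$ and $\P_n(|\bt|>2Zn)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the particles of an infinite sequence of independent trees in depth-first order. Their numbers of children $k_1,k_2,\dots$ are i.i.d.\ with law $\mu$. The sums of the $k_i-1$ first reach $-N$ at the end of the $N$-th tree, which occurs at a leaf.

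Observed at the successive leaves, these sums form a centered random walk $W$ with steps at least $-1$. It is aperiodic, and the tail of its steps is equivalent to $Z\mu([k,\infty))$. So $W$ is attracted to an $\alpha$-stable law, with normalization $r_m^2$. In particular $\E|W_m|\leq Cr_m^2$, and the local limit theorem gives $\sup_x\P(W_m=x)\leq C/r_m^2$ and $\P(W_m=-1)\asymp1/r_m^2$.

By Kemperman's formula, $N$ trees have $m$ leaves with probability $\frac Nm\P(W_m=-N)$. This gives point 1, using the regular variation of $r_m$. If $W_m=-N$, then one of the two halves of the walk moves by at least $N/2$. Hence
\[ \P(W_m=-N)\leq C\cdot\frac{r_m^2}N\cdot\frac1{r_m^2}, \]
which gives point 2. Finally, the first $m$ particles include at least $m/(2Z)$ leaves, except with exponentially small probability. Together with point 1, this gives point 3.
\end{proof}

\subsection{Proof of Lemma \ref{lem:regular}}

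Let $\eta=\delta/40$, $\lambda=(\log r)/(2\eta r)$ and $\bar w=\min(w,\eta r)$. Since $\lambda\bar w\leq\frac12\log r$ and $\lambda\sqrt r\to0$, for large $r$ we have
\[ \E[e^{\lambda\bar w}]\leq1+\lambda\E[w]+\lambda^2\sqrt r\,\E[w^2]\leq e^{\lambda C_0}. \]
So for every $m$, a sum of $m$ independent copies of $\bar w$ exceeds $C_0m+\delta r$ with probability at most $e^{-\lambda\delta r}=r^{-20}$. The family $\mathcal P$ has at most $C|\bt|^2$ members, and none of them repeats an edge.

Fix $K$ and condition on an unweighted tree with $|\bt|\leq Kv(r)$. The weights then fail to be $(r,\delta)$-regular with probability at most
\[ |\bt|\,\P(w>\eta r)+C|\bt|^2r^{-20}=|\bt|\cdot o(1/v(r)), \]
uniformly over such trees. Here we used point 3 of Assumptions \ref{assum}, and $v(r)\leq r^4$ for large $r$.

Under $\P_n$ we take $r=r_n$ and $K=2Z$, and conclude by Lemma \ref{lem:sizes}. Under $\P$, the same lemma gives, for large $r$,
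\[ \P(|\bt|>Kv(r))\leq CK^{-1/\alpha}r^{-2},\qquad\E[|\bt|\wedge Kv(r)]\leq CKv(r)/r^2, \]
with $C$ independent of $K\geq1$. The probability of failure is thus at most $(CK^{-1/\alpha}+o(1))r^{-2}$, and $K$ is arbitrary. \qed

\end{document}
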